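# The Index of a Number Field: Formulas and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narkiewicz asked for an explicit formula for the exponent of a prime $p$ in the index $i(K)$ of a number field $K$. We express this exponent as a minimum over sets of polynomial size, one for each prime above $p$. When $K$ is Galois, with arbitrary ramification, the minimum is reached greedily and $i(K)$ is computable in deterministic polynomial time. For general $K$ the problem is NP-complete for every fixed $p$, so no formula can be evaluated in polynomial time unless P = NP. The proofs combine the ultrametric behaviour of resultants, a precision bound which ignores the ramification, and an explicit family of wild extensions.

**Keywords:** Number fields, Common index divisors, Wild ramification, NP-completeness.

## 1 Introduction

Let $K$ be a number field of degree $n$ with ring of integers $\mathcal O_K$. The *index* of $K$ is
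$$i(K)=\gcd\{[\mathcal O_K:\mathbb Z[\theta]]\ :\ \theta\in\mathcal O_K,\ K=\mathbb Q(\theta)\}.$$
It is the basic local obstruction to the existence of a power integral basis. Its prime divisors have been understood since Dedekind [5] and Hensel [10], but their exponents have not. Problem 22 in Narkiewicz's book [14] asks for an explicit formula for $v_p(i(K))$, and is still reported as open in [2].

We answer this question for Galois fields, and we show that in general no efficiently computable answer exists unless P = NP.

*Model of computation.* The field $K$ is given by a monic irreducible polynomial $f\in\mathbb Z[x]$ in dense representation. All algorithms are deterministic and we count bit operations. We make no attempt to optimise exponents.

*Local indices and resultants.* Let $v$ be the valuation of $\overline{\mathbb Q}_p$ with $v(p)=1$. For an integer $\theta$ of a finite extension $L/\mathbb Q_p$, let $\chi_\theta\in\mathbb Z_p[x]$ be its characteristic polynomial. We put
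$$\operatorname{ind}(\theta)=v([\mathcal O_L:\mathbb Z_p[\theta]]),\qquad r(\theta,\theta')=v(\operatorname{Res}(\chi_\theta,\chi_{\theta'})),$$
where $\theta'$ may lie in another extension. Both numbers may be infinite.

*A formula for arbitrary fields.* Let $\mathfrak p_1,\dots,\mathfrak p_g$ be those primes above $p$ whose norms $q_1,\dots,q_g$ are less than $2n$. Let $k_i$ be the least integer with $q_i^{k_i}>4n^2$. Let $S_i$ be any set of representatives of the integers of $K_{\mathfrak p_i}$ modulo $\mathfrak p_i^{9k_i}$.

**Theorem 1.** *We have $\operatorname{Card}(S_i)\le(8n^3)^9$ and*
$$v_p(i(K))=\min_{\theta_1\in S_1,\dots,\theta_g\in S_g}\Big(\sum_i\operatorname{ind}(\theta_i)+\sum_{i<j}r(\theta_i,\theta_j)\Big).\tag{1}$$

The point is that the size of $S_i$ is polynomial in $n$, however wild the ramification.

*The Galois case.* Given $L/\mathbb Q_p$, choose successively $\theta_0,\theta_1,\ldots\in\mathcal O_L$ so that $\theta_k$ attains the minimum
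$$\alpha_k(L)=\min_{\theta\in\mathcal O_L}\Big(\operatorname{ind}(\theta)+\sum_{j<k}r(\theta,\theta_j)\Big).$$

**Theorem 2.**

1. *The numbers $\alpha_k(L)$ do not depend on the choices made. If $K\otimes\mathbb Q_p\simeq L^g$, then $v_p(i(K))=\alpha_0(L)+\dots+\alpha_{g-1}(L)$.*
2. *If all completions of $K$ above $p$ have the same degree, then $v_p(i(K))$ can be computed in polynomial time.*

*In particular, the index of a Galois number field can be computed in polynomial time.*

For $L=\mathbb Q_p$ we have $\alpha_k=v_p(k!)$, and we recover Engstrom's formula for totally split primes [8].

*The general case.* Our main result says that the minimum in (1) cannot be removed in general.

**Theorem 3.** *Fix a prime $p$. Given $K$ and an integer $k$, it is NP-complete to decide whether $v_p(i(K))\le k$. This remains true when the completions of $K$ above $p$ have at most five distinct degrees and have ramification indices dividing $p^3$.*

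The reduction uses wild ramification. We do not determine the complexity for tamely ramified fields with unequal local degrees.

*Previous results.* Engstrom [8] showed that the splitting type of $p$ determines $v_p(i(K))$ for $n\le7$, but not for $n=8$. Śliwa [17] showed that it does so whenever $p$ is unramified. Nart [15] turned the question into one about the algebra $K\otimes\mathbb Q_p$ and obtained formulas under restrictions on this algebra. The work closest to Theorem 2 is that of Del Corso and Dvornicich [6], who gave an effective procedure for Galois fields tamely ramified at $p$. Recent papers mostly treat special families of polynomials, see for instance [2,7]. We know of no earlier formula or polynomial-time algorithm covering all wildly ramified Galois fields, and of no earlier hardness result.

*Summary of the strategy.* We minimise a discriminant valuation, viewed as the energy of a configuration of points in an ultrametric space.

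1. An averaging argument shows that only the first few digits of each point matter.
2. Points of equal degree can be placed by a greedy or a flow algorithm. The greedy step is that of Bhargava's $p$-orderings [3], in the weighted form of Grinberg and Petrov [9].
3. Points of different degrees give rise to a packing problem. We build small regions which accommodate either one point of degree $3d$ or three prescribed points of degree $d$. The rest of the space is neutralised by Lagrange multipliers.

*Organisation of the paper.* Section 2 introduces configurations and proves the precision bound. Section 3 describes the local fields used in the reduction, and Section 4 encodes 3-partitions with them. The three theorems are proved in Section 5. Section 6 contains an example.

## 2 Configurations of points

### 2.1 Energy and contact

A *point* is an integer $\theta$ of a specified finite extension $L/\mathbb Q_p$. Its degree is $n_\theta=n_L=[L:\mathbb Q_p]$. Writing $d_L$ for the discriminant of $L$, we put
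$$\delta(\theta)=v(\operatorname{disc}\chi_\theta)=2\operatorname{ind}(\theta)+v(d_L).$$
A *configuration* is a finite family $X=(\theta_i)$ of points. Its *degree* and its *energy* are
$$N(X)=\sum_in_{\theta_i},\qquad E(X)=v\Big(\operatorname{disc}\prod_i\chi_{\theta_i}\Big)=\sum_i\delta(\theta_i)+\sum_{i\ne j}r(\theta_i,\theta_j).$$
The ring $\mathcal O_K$ is dense in $\mathcal O_K\otimes\mathbb Z_p$, and $E$ is locally constant where it is finite. This gives the classical formula (see [15])
$$2v_p(i(K))+v(d_K)=\min E(X),\tag{2}$$
where $X$ consists of one point in each completion of $K$ above $p$.

The *contact* of two points is $\kappa(\theta,\theta')=r(\theta,\theta')/(n_\theta n_{\theta'})=v(\chi_\theta(\theta'))/n_\theta$. The next lemma is well known (compare [12,16]). It holds with the same proof over any finite extension of $\mathbb Q_p$.

**Lemma 1.** *We have $\kappa(\theta,\theta'')\ge\min(\kappa(\theta,\theta'),\kappa(\theta',\theta''))$. Consequently, equality holds when the two terms on the right differ.*

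*Proof.* Let $D(\theta,\theta')$ be the largest value of $v(\alpha-\alpha')$, for roots $\alpha$ of $\chi_\theta$ and $\alpha'$ of $\chi_{\theta'}$. The Galois group is transitive on each set of roots, so $D$ satisfies the stated inequality.

Take $\alpha,\alpha'$ attaining $D=D(\theta,\theta')$. Every root $\beta$ of $\chi_\theta$ satisfies $v(\alpha'-\beta)=\min(D,v(\alpha-\beta))$. Hence $\kappa(\theta,\theta')=\psi_\theta(D)$, where
$$\psi_\theta(y)=\frac1{n_\theta}\sum_\beta\min(y,v(\alpha-\beta))$$
is non-decreasing and depends only on $\theta$. By symmetry we may assume $D(\theta,\theta')\le D(\theta',\theta'')$. Then $D(\theta,\theta'')\ge D(\theta,\theta')$, and we apply $\psi_\theta$. ∎

### 2.2 Greedy sequences

Let $S$ be a non-empty open subset of $\mathcal O_L$. A *greedy sequence* in $S$ is a sequence $(\theta_k)$ such that $\theta_k$ attains
$$\varepsilon_k=\min_{\theta\in S}\Big(\delta(\theta)+2\sum_{j<k}r(\theta,\theta_j)\Big).$$
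The first claim below is an instance of the greedy theorem of [9].

**Lemma 2.** *The least energy of $k$ points of $S$ is $\varepsilon_0+\dots+\varepsilon_{k-1}$. If all contacts in $S$ are at least $t$, then $\varepsilon_{k+1}\ge\varepsilon_k+2tn_L^2$.*

*Proof.* Suppose that a configuration of $k$ points of least energy contains $\theta_0,\dots,\theta_{j-1}$, with $j<k$. Among its other points, choose $\theta$ with $r(\theta,\theta_j)$ maximal. By Lemma 1, each of the remaining ones, say $\theta'$, satisfies $r(\theta,\theta')\ge r(\theta_j,\theta')$. Moreover $\delta(\theta)+2\sum_{i<j}r(\theta,\theta_i)\ge\varepsilon_j$. So replacing $\theta$ by $\theta_j$ does not increase the energy, and the first claim follows by induction. The second is immediate from the definition of $\varepsilon_{k+1}$. ∎

### 2.3 Precision of a minimal point

Let $L$ have uniformiser $\pi$, ramification index $e$ and residue field $\mathbb F_q$. Let $X$ be a configuration and let $n\ge N(X)+n_L$. For $x\in\mathcal O_L$, put
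$$\Phi(x)=\delta(x)+2\sum_{\theta'\in X}r(x,\theta').$$

**Proposition 1.** *Suppose that $\theta$ minimises $\Phi$ on $\theta+\pi^{j_0}\mathcal O_L$. Let $k$ be the least integer with $q^k>4n^2$, and let $J=j_0+9k$. Then $\Phi$ is constant on $\theta+\pi^J\mathcal O_L$, and $\Phi(\theta)\le v(d_L)+2n^2J$.*

*Proof.* View $L$ inside $\overline{\mathbb Q}_p$ and let $L_0$ be its maximal unramified subfield. We have
$$\Phi(x)=n_L\Big(\sum_{\sigma\ne\mathrm{id}}v(\sigma x-x)+2\sum_\beta v(x-\beta)\Big),$$
where $\sigma$ runs over the embeddings of $L$ and $\beta$ over the roots attached to $X$. Up to a positive factor and an additive constant, $\Phi$ is therefore a sum of at most $2n$ *terms* $t(x)=e\,(v(\omega(x)-\beta)-b)$, of three kinds:

- (a) $\omega=\mathrm{id}$ and $b=0$, each such term being counted twice;
- (b) $\omega=\sigma-\mathrm{id}$ with $\sigma$ non-trivial on $L_0$, and $\beta=b=0$;
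- (c) $\omega=\sigma-\mathrm{id}$ with $\sigma\neq\mathrm{id}$ trivial on $L_0$, $\beta=0$ and $b=v(\sigma\pi/\pi-1)$.

For a given term, put $g(z)=e\,(v(\omega(z))-b)$ and let $g_j$ be the minimum of $g$ on $\pi^j\mathcal O_L$. We claim that $j\le g_j\le j+1$, and that the subgroup $H_j=\{z\in\pi^j\mathcal O_L: g(z)>g_j\}$ has index at least $\sqrt q$.

This is clear in case (a). In case (b), $\omega$ induces on $\pi^j\mathcal O_L/\pi^{j+1}\mathcal O_L\simeq\mathbb F_q$ a map $\zeta\mapsto\eta\,\bar\sigma(\zeta)-\zeta$. Here $\eta\in\overline{\mathbb F}_p^\times$ and $\bar\sigma$ is a non-trivial automorphism of $\mathbb F_q$. The ratio of two non-zero elements of the kernel is fixed by $\bar\sigma$, so the kernel has at most $\sqrt q$ elements. The claim follows, with $g_j=j$.

In case (c), $\omega$ is $\mathcal O_{L_0}$-linear and
$$g(\pi^j)=j+e\big(v((\sigma\pi/\pi)^j-1)-b\big)\ge j.$$
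Equality holds for $j$ or for $j+1$, because $(\sigma\pi/\pi)^{j+1}-(\sigma\pi/\pi)^j$ has valuation $b$. Finally $H_j$ is a proper $\mathcal O_{L_0}$-submodule, so its index is at least $q$. The claim is proved.

Now let $z$ be uniformly distributed in $\pi^j\mathcal O_L$. For any $x$, the set where $t(x+z)>g_j$ is empty or is a coset of $H_j$. It thus has probability at most $q^{-1/2}$. The event $t(x+z)>j+2i-1$ depends only on $z$ modulo $\pi^{j+2i}$. Conditioning successively on these residues gives
$$\Pr\big(t(x+z)>j+2i+1\big)\le q^{-(i+1)/2}\qquad(i\ge0).$$
Integrating the tail, we get
$$\mathbb E\,t(x+z)\le g_j+3q^{-1/2}+2\sum_{i\ge1}q^{-(i+1)/2}\le g_j+8q^{-1/2}.$$

Let $j\ge j_0$, and let $a_j$ be the number of terms with $t(\theta)\ge j$. A term with $t(\theta)<g_j$ is constant on $\theta+\pi^j\mathcal O_L$. Since $\Phi(\theta)\le\mathbb E\,\Phi(\theta+z)$, we obtain
$$\sum_{t:\ t(\theta)\ge g_j}(t(\theta)-g_j)\le8q^{-1/2}a_j.$$
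Each term with $t(\theta)\ge j+9$ contributes at least $8$ to the left side. Hence $a_{j+9}\le q^{-1/2}a_j$, and $a_J\le2nq^{-k/2}<1$.

Thus every term satisfies $t(\theta)<J$ and is constant on $\theta+\pi^J\mathcal O_L$. The bound on $\Phi(\theta)$ follows, since the sum of the numbers $b$ is at most the valuation $v(d_L)/n_L$ of the different. ∎

**Corollary 1.** *Let $S\subset\mathcal O_L$ be a union of classes modulo $\pi^{j_0}$, with $j_0$ bounded. Each of the first $k$ terms of a greedy sequence in $S$ can be found by a search among $(qkn_L)^{O(1)}$ explicit elements. The corresponding $\varepsilon_j$ are at most $v(d_L)+(kn_L)^{O(1)}$.*

## 3 A family of wild extensions

In Sections 3 and 4 the prime $p$ is fixed. Let $\ell>3$ be a prime and let $q=p^\ell$. Let $U/\mathbb Q_p$ be unramified of degree $\ell$, and let $U'/U$ be unramified of degree $3$. We identify elements of $\mathbb F_{q^3}$ with their Teichmüller lifts.

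For $\rho\in\mathbb F_q^\times$ and $c\in\mathbb F_q$, define Eisenstein extensions of $U$ by
$$A_\rho=U(\pi),\qquad\pi^{p^3}=p\,(1+\rho\pi^{p^2+p}),$$
$$V_{c,\rho}=U(\varpi),\qquad G_{c,\rho}(\varpi)=0,\qquad G_{c,\rho}=x^{p^2}-p\big(1+c^{p^2}x^p+(\rho-c^{p^2+p})x^{p+1}\big).$$
Put also $B=A_1U'$. For points of $B$ we set $\rho=1$. The degrees over $\mathbb Q_p$ are
$$n_V=\ell p^2,\qquad n_A=\ell p^3,\qquad n_B=3n_A.$$
Frobenius induces $\mathbb Q_p$-isomorphisms $A_\rho\simeq A_{\rho^p}$ and $V_{c,\rho}\simeq V_{c^p,\rho^p}$, and an automorphism of $B$.

### 3.1 Addresses

Fix $\zeta\in\mathbb F_q\setminus\mathbb F_p$. Let $Y=Y(\zeta)$ be the set of points $\theta=\zeta+\xi$, with $\xi$ in the maximal ideal of one of the fields $U$, $A_\rho$, $B$, $V_{c,\rho}$. The above isomorphisms carry any point whose residue is conjugate to $\zeta$ into $Y$, without changing its characteristic polynomial.

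Let $Y_h$ be the subset where $v(\xi)\ge h/p^3$, so that $Y_1=Y$. A point with $v(\xi)=h/p^3$ and $1\le h\le p$ receives an *address*:

| Case | Expansion of $\xi$ | Address |
|---|---|---|
| $h<p$, field $A_\rho$ or $B$ | $u\pi^h(1+O(\pi))$ | $(h,u,\rho)$ |
| $h=p$, field $A_\rho$ or $B$ | $u\pi^p(1+c\pi+O(\pi^2))$ | $(p,u,c,\rho)$ |
| $h=p$, field $V_{c,\rho}$ | $u\varpi(1+O(\varpi))$ | $(p,u,c,\rho)$ |

An address is *rational* if $u$ and $c$ lie in $\mathbb F_q$. Only points of $B$ can have other addresses. We use the following terms:

- a *block* is the set of points whose address begins with a given $(h,u)$, where $u\in\mathbb F_q^\times$;
- a *column* is the set of points whose address begins with a given $(p,u,c)$, where $u,c\in\mathbb F_q$;
- a *cell* is the set of points with a given rational address.

Note that a point of $A_\rho$ may have any value of $c$, whereas for a point of $V_{c,\rho}$ this value is imposed.

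Put $\gamma=1/(\ell p^6)$ and define the *levels*
$$s_h=\frac h{\ell p^3},\qquad s'_h=s_h+\frac{p^2+p}{\ell p^6}\ \ (h<p),\qquad s'_p=s_p+\frac{p^2}{\ell p^5},\qquad s''_p=s_p+\frac{p^2+p}{\ell p^5}.$$
For $h\le p+1$, all of them are less than $1/\ell$. We say that a set of points *splits at level $s$* into given parts if all its contacts are at least $s$, with equality between points of different parts.

**Lemma 3.**

1. *For $h\le p$, the set $Y_h$ splits at level $s_h$ into $Y_{h+1}$, the blocks $(h,u)$ and a set of points of $B$. All contacts in $Y_{p+1}$ are at least $s_{p+1}$.*
2. *For $h<p$, a block $(h,u)$ splits at level $s'_h$ into cells. Contacts within such a cell are at least $s'_h+\gamma$.*
3. *A block $(p,u)$ splits at level $s'_p$ into columns and a set of points of $B$.*
4. *A column splits at level $s''_p$ into cells. Contacts within such a cell are at least $s''_p+\gamma$.*

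*Proof.* Since $\zeta$ has $\ell$ distinct conjugates modulo $p$, we have $\kappa(\theta,\theta')=\kappa_U(\xi,\xi')/\ell$, where $\kappa_U$ is the contact over $U$. Also $\kappa_U(\xi,\xi')\ge\min(v(\xi),v(\xi'))$, with equality if the two valuations differ.

To compare points of equal valuation, we attach to each rational address a monic irreducible polynomial $P$ over $U$, in the manner of MacLane's key polynomials [13]. The contact of $\xi$ with a root of $P$ is $v(P(\xi))/\deg P$. We write $\eta=\xi/u$, and we use the inequalities $p^3\ge2p^2\ge p^2+p+1$ and $p^2\ge2p\ge p+2$.

*Case $h<p$.* Choose $0\le i<p^3$ and $0\le j<h$ with $ih=p^2+p+jp^3$, and let
$$H_{h,\rho}=x^{p^3}-p^h-h\rho\,p^{h-j}x^i.$$
Its Newton polygon shows that it is irreducible, with roots of valuation $h/p^3$. Attach $P=u^{p^3}H_{h,\rho}(x/u)$ to the address $(h,u,\rho)$. For a point with this address,
$$\eta^{p^3}=p^h\big(1+h\rho\pi^{p^2+p}+O(\pi^{p^2+p+1})\big),\qquad\eta^i=p^j\pi^{p^2+p}(1+O(\pi)).$$
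Hence $v(P(\xi))\ge h+(p^2+p+1)/p^3$.

The value of one attached polynomial at a root of another has valuation $h$ if their $u$ differ, and $h+(p^2+p)/p^3$ if only their $\rho$ differ. If $u\notin\mathbb F_q$, every attached polynomial has valuation $h$ at $\xi$.

*Case $h=p$.* Attach $P=u^{p^2}G_{c,\rho}(x/u)$ to the address $(p,u,c,\rho)$. For a point of $A_\rho$ or $B$,
$$\eta^{p^2}=p\big(1+c^{p^2}\pi^{p^2}+\rho\pi^{p^2+p}+O(\pi^{2p^2})\big),$$
$$\eta^p=\pi^{p^2}\big(1+c^p\pi^p+O(\pi^{2p})\big),\qquad\eta^{p+1}=\pi^{p^2+p}(1+O(\pi)).$$
So, for $c',\rho'\in\mathbb F_q$,
$$\frac{G_{c',\rho'}(\eta)}p=(c^{p^2}-c'^{p^2})\pi^{p^2}+(\rho-\rho'+c'^{p^2+p}-c'^{p^2}c^p)\pi^{p^2+p}+O(\pi^{p^2+p+1}).\tag{3}$$
For a point of $V_{c,\rho}$ we have $G_{c,\rho}(\eta)=G_{c,\rho}(\eta)-G_{c,\rho}(\varpi)=p\,O(\varpi^{p+2})$. In both cases, a point with a rational address satisfies $v(P(\xi))\ge1+(p^2+p+1)/p^3$ for its own polynomial.

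The value of one attached polynomial at a root of another has valuation $1$, $1+1/p$ or $1+(p+1)/p^2$, according as their addresses first differ at $u$, at $c$ or at $\rho$. If $u\notin\mathbb F_q$, every attached polynomial has valuation $1$ at $\xi$. If $u\in\mathbb F_q$ and $c\notin\mathbb F_q$, those with the same $u$ have valuation $1+1/p$ at $\xi$, by (3).

Dividing these valuations by $\ell\deg P$ and applying Lemma 1 gives all the claims. ∎

### 3.2 Discriminants in a cell

**Lemma 4.** *There are integers $\delta_A,\delta_B$, depending only on $p$ and $\ell$, with the following properties. Consider a cell $(p,u,c,\rho)$ with $c\ne0$ and $c^{p^2+p}\ne\rho$. Every point of $A_\rho$ in this cell satisfies $\delta(\theta)=\delta_A$. If $\rho=1$, the minimum of $\delta$ on the points of $B$ in this cell is $\delta_B$.*

*Proof.* Put $\operatorname{ord}=p^3v$. As $\sigma$ runs over the $U$-embeddings of $A_\rho$, the numbers $y=\sigma\pi/\pi-1$ are the roots of
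$$(1+y)^{p^3}-1-\tilde\rho\,\pi^{p^2+p}\big((1+y)^{p^2+p}-1\big),\qquad\tilde\rho=p\rho\pi^{-p^3}\equiv\rho \pmod\pi.$$
The coefficient of $y^k$ has order at least $p^3+p^2+p$ for $1\le k<p$, with equality for $k=1$. It has order at least $p^2+p$ for $p\le k<p^3$, with equality for $k=p$. So the Newton polygon has vertices $(1,p^3+p^2+p)$, $(p,p^2+p)$ and $(p^3,0)$.

Put $b_\sigma=\operatorname{ord}(y)$. Then $b_\sigma=p^3/(p-1)$ for $p-1$ embeddings $\sigma\neq\mathrm{id}$. For the other $p^3-p$ we have $b_\sigma=1/(p-1)$, and $(y^{p-1}/\pi)^{p^2+p}$ has residue $\rho$.

Write $\eta=\xi/u=\pi^p+c\pi^{p+1}+\sum_{j\ge p+2}c_j\pi^j$, and let $\sigma$ fix the coefficients. Then
$$\sigma\eta-\eta=\pi^{p+1}y\,\big(y^{p-1}/\pi+c+o(1)\big),$$
where $o(1)$ has positive valuation. The hypotheses on $c$ make the last factor a unit (note that $p^2+p$ is even). Hence $\operatorname{ord}(\sigma\eta-\eta)=p+1+b_\sigma$. Embeddings which are non-trivial on $U$ move the residue $\zeta$ and contribute nothing to $\delta$. This proves the first claim, with
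$$\delta_A=\ell\sum_{\sigma\ne\mathrm{id}}(p+1+b_\sigma).$$

The $U$-embeddings of $B$ are the pairs $(\tau,\sigma)$ with $\tau\in\operatorname{Gal}(U'/U)$. Those with $\tau=\mathrm{id}$ are covered by the previous computation. For $\tau\ne\mathrm{id}$,
$$(\tau,\sigma)\eta-\eta=(\sigma\eta-\eta)+\sum_{j\ge p+2}(\tau c_j-c_j)(\sigma\pi)^j$$
has order at least $\min(p+1+b_\sigma,\,p+2)$, where $b_{\mathrm{id}}=\infty$. Equality holds for all $\sigma$ as soon as the residue of $\tau c_{p+2}-c_{p+2}$ avoids at most $p^3$ values, which do not depend on $c_{p+2}$. This excludes at most $2p^3q<q^3$ values of $c_{p+2}$. So the lower bounds can be attained simultaneously, and
$$\delta_B=3\delta_A+6\ell\sum_\sigma\min(p+1+b_\sigma,\,p+2).\qquad∎$$

## 4 Optimal configurations and 3-partitions

### 4.1 The types attached to an instance

An instance of DISTINCT 3-PARTITION consists of pairwise distinct positive integers $a_1,\dots,a_{3m}$ with sum $mT$. The question is whether they can be partitioned into $m$ triples of sum $T$. This problem is NP-hard [11].

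Let $\mathcal T$ be the set of three-element subsets $I\subset\{1,\dots,3m\}$ with $\sum_{i\in I}a_i=T$. We may assume that $\mathcal T$ is non-empty. Let $\mathcal M\subset\mathbb N^{3m}$ be the monoid generated by the vectors $\mathbf e_i+\mathbf e_j+\mathbf e_k$ with $a_i+a_j+a_k=T$, repeated indices being allowed. The instance is positive if and only if $(1,\dots,1)\in\mathcal M$.

Choose $\ell$ such that $q=m^{O(1)}$ and $q$ exceeds a large constant times $m^2\ell$. This is possible by Bertrand's postulate. Then choose:

- elements $\rho_1,\dots,\rho_{3m}$ of $\mathbb F_q\setminus\mathbb F_p$ in distinct Frobenius orbits, the union of these orbits being denoted by $R$;
- for $I\in\mathcal T$, elements $c_I$ of $\mathbb F_q\setminus\mathbb F_p$ in distinct Frobenius orbits, with $c_I^{p^2+p}\notin R\cup\{1\}$.

The elements $c=c_I^{p^k}$ are called *active*, as are the corresponding columns. For such a $c$, the three elements $\rho_i^{p^k}$ with $i\in I$ are *open*, and the other elements of $R$ are *closed*. The same words apply to the corresponding cells.

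We use the following *types* of fields, taken up to the Frobenius isomorphisms:

- $\mathbb Q_p$, $U$, $B$, and $A_{\rho_i}$ for $1\le i\le 3m$;
- $V_{c,\rho}$ for $c$ active and $\rho$ closed for $c$;
- $V_{c,1}$ for $c\in\mathbb F_q$ not active.

From now on, only points of these types are considered, and each point remembers its type. We bring into $Y(\zeta)$ all points whose residue is conjugate to $\zeta$, choosing one $\zeta$ in each Frobenius orbit of $\mathbb F_q\setminus\mathbb F_p$. The set $\Omega$ of all points then splits at level $0$ into:

- the sets $Y(\zeta)$;
- the $p$ sets of points with a given residue in $\mathbb F_p$, in each of which all contacts are at least $s_1$;
- a set of points of $B$.

For a configuration $X$, let $\nu_i(X)$ be its number of points of type $A_{\rho_i}$. Put $\nu(X)=(\nu_i(X))_i$ and
$$w(X)=\sum_i(3a_i-T)\,\nu_i(X).$$

### 4.2 Prices

We are going to give each type $L$ a rational *price* $\lambda_L$. Let $\lambda(X)$ be the sum of the prices of the points of $X$, and put
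$$F_{s,\mu}(X)=E(X)-sN(X)^2-\lambda(X)-\mu N(X).$$
For $X=(\theta_i)$, with degrees $n_i$ and prices $\lambda_i$, this reads
$$F_{s,\mu}(X)=\sum_i\big(\delta(\theta_i)-sn_i^2-\lambda_i-\mu n_i\big)+\sum_{i\ne j}n_in_j\big(\kappa(\theta_i,\theta_j)-s\big).\tag{4}$$

Let $S$ be a set of points in which all contacts are at least $s$, where $0\le s\le1/\ell$. A configuration in $S$ is *$(s,\mu)$-optimal* if it minimises the triple $(F_{s,\mu},N,-w)$ lexicographically among all configurations in $S$, of any size. All optimal configurations have the same degree.

Optimal configurations exist, for the following reason. Two points of one field which are congruent modulo $p^{6p^3}$ have contact at least $6p^3/n_B=2/\ell$. So $S$ is covered by $Q=m^{O(1)}$ subsets in which all contacts are at least $2/\ell$. By (4) and the Cauchy–Schwarz inequality,
$$E-sN^2\ge \frac{N^2}{\ell Q}-6p^3N.$$
Since the empty configuration has $F_{s,\mu}=0$, every minimiser satisfies
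$$N\le\ell Q\big(6p^3+|\mu|+\max|\lambda_L|\big),\tag{5}$$
the maximum being taken over the types occurring in $S$.

We call $(S,s,\mu)$ *good* if there is an optimal configuration $X_0$, called a *base*, such that
$$\nu(X)-\nu(X_0)\in\mathcal M\qquad\text{for every optimal }X.$$
This holds trivially if no optimal configuration contains a point of a type $A_{\rho_i}$.

**Lemma 5.**

1. *Suppose that $S$ splits at level $s$. A configuration is $(s,\mu)$-optimal in $S$ if and only if it is so in each part. If the parts are good, then so is $S$, and a union of bases is a base.*
2. *Suppose that all contacts in $S$ are at least $t$, with $s<t\le 1/\ell$, and let $\mu=\mu'+2(t-s)N_0$. If some minimiser of $F_{t,\mu'}$ has degree $N_0$, then the minimisers of $F_{s,\mu}$ are exactly the minimisers of $F_{t,\mu'}$ of degree $N_0$. In particular, if $N_0$ is the degree of the $(t,\mu')$-optimal configurations, then these are exactly the $(s,\mu)$-optimal ones.*
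3. *Let $S,s,t$ be as in 2. Suppose that the points of type $L$ in $S$ form a non-empty open subset of $\mathcal O_L$. Given $\mu$ and the prices of the other types occurring in $S$, one can choose $\lambda_L$ so that the $(s,\mu)$-optimal configurations contain only points of type $L$.*

*Proof.* Point 1 holds because $F_{s,\mu}$ is additive over the parts by (4), as are $N$, $w$ and $\nu$. Point 2 follows from the identity
$$F_{s,\mu}=F_{t,\mu'}+(t-s)\big((N-N_0)^2-N_0^2\big).$$

For Point 3, let $W$ be the least non-negative integer such that $\mu'=\mu-2(t-s)Wn_L$ satisfies
$$tn_{L'}^2+\lambda_{L'}+\mu'n_{L'}<0$$
for all the other types $L'$ occurring in $S$. By (4), deleting a point of another type strictly decreases $F_{t,\mu'}$. So the minimisers of $F_{t,\mu'}$ consist of points of type $L$.

By Lemma 2, the minimum of $F_{t,\mu'}$ on $k$ such points is
$$\sum_{j<k}\big(\varepsilon_j-tn_L^2(2j+1)-\lambda_L-\mu'n_L\big),$$
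and the summands are non-decreasing in $j$. Choose $\lambda_L$ so that the summand of index $W$ vanishes. Then some minimiser has $W$ points, and Point 2 applies with $N_0=Wn_L$. ∎

### 4.3 Active columns

All the types $A_{\rho_i}$ get the same price $\lambda_A$. For $V=V_{c,\rho}$ with $c$ active, we set
$$\lambda_A=\delta_A-s''_pn_A^2,\qquad\lambda_B=\delta_B-s''_pn_B^2,\qquad\lambda_V=v(d_V)-s''_pn_V^2+\gamma n_V^2.$$
We also put $N_0=(3m\ell-3)n_V+3n_A$ and $\mu_*=2(s''_p-s'_p)N_0$.

**Lemma 6.** *The $(s'_p,\mu_*)$-optimal configurations in an active column consist of one point of $V_{c,\rho}$ in each closed cell, together with*

- *either one point of $B$ with $\delta=\delta_B$,*
- *or one point in each of the three open cells.*

*In particular the column is good, and any configuration of the first kind is a base.*

*Proof.* We first minimise $F_{s''_p,0}$ in each cell, using (4) and Lemmas 3 and 4.

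An open cell contains only points of $A_\rho$. The minimum there is $0$, attained exactly by the empty configuration and by single points. The cell with $\rho=1$ contains only points of $B$. The minimum there is again $0$, attained exactly by the empty configuration and by single points with $\delta=\delta_B$.

A point of $V=V_{c,\rho}$ in a closed cell generates $\mathcal O_V$, so it satisfies $\delta=v(d_V)$. For $k$ such points and $l$ points of $A_\rho$, we get
$$F_{s''_p,0}\ge\gamma n_V^2\big((k+l)(k+l-1)-k\big).$$
So the minimum in a closed cell is $-\gamma n_V^2$, attained exactly when $(k,l)=(1,0)$.

The column has $3m\ell-3$ closed cells, and $n_B=3n_A$. Hence the minimisers of $F_{s''_p,0}$ of degree $N_0$ are the configurations listed in the statement. By Lemma 5(2), they are the minimisers of $F_{s'_p,\mu_*}$. They all satisfy $w=0$, so they are all optimal. ∎

### 4.4 Blocks with $h<p$

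These blocks are also available to the types $A_{\rho_i}$, and we must prevent them from exchanging one such type for another. This is the purpose of $w$, and the reason for requiring distinct $a_i$.

**Lemma 7.** *For $h<p$ and any $\mu$, a block $(h,u)$ is good for $(s_h,\mu)$.*

*Proof.* By Lemma 3, $F_{s_h,\mu}$ is equal to $(s'_h-s_h)N^2$ plus the sum of the values of $F_{s'_h,\mu}$ on the cells. Each cell involves a single field. By Lemma 2, the minimum of $F_{s'_h,\mu}$ on $k$ points of the cell $\rho$ is $\beta_{\rho,0}+\dots+\beta_{\rho,k-1}$, for a strictly increasing sequence $(\beta_{\rho,j})_j$.

Consider an optimal configuration with $k$ points of the types $A_{\rho_i}$ and $y$ points of $B$. Form the pairs
$$(\beta_{\rho,j},\ T-3a_i),\qquad j\ge0,\quad\rho\text{ conjugate to }\rho_i.$$
The $k$ points must correspond to the $k$ smallest of these pairs in lexicographic order. Since the $a_i$ are distinct, a pair determines its type. So $\nu$ depends only on $k$, and it increases by a unit vector when $k$ increases by one.

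The sum of the first coordinates of the $k$ smallest pairs is a convex function of $k$. The contribution of $B$ is a strictly convex function of $y$. All optimal configurations have the same degree $n_A(k+3y)$. It follows that $y$ takes at most two values on them, and that these are consecutive.

Let $X_0$ be optimal with $y$ maximal. For any optimal $X$, the vector $\nu(X)-\nu(X_0)$ is zero or is a sum of three unit vectors. In the latter case, $w(X)=w(X_0)$ shows that the three corresponding $a_i$ have sum $T$. ∎

### 4.5 Gluing the regions

**Proposition 2.** *In time $m^{O(1)}$, one can compute the remaining prices, a number $\mu_0$ and a configuration $X_0$ of degree and energy $m^{O(1)}$, with the following properties.*

1. *The triple $(\Omega,0,\mu_0)$ is good, with base $X_0$.*
2. *The configuration $X_0$ has exactly one point of $B$ in each active column. It remains optimal if, in any set of active columns, this point is replaced by one point in each open cell.*

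*Proof.* Frobenius and the maps $\zeta+\xi\mapsto\zeta'+u\xi$, with $u\in\mathbb F_q^\times$, preserve types, the function $\delta$ and contacts within the sets $Y(\zeta)$. So the prices and multipliers chosen below can be taken independent of $\zeta$ and $u$, and invariant under Frobenius. We work from the deepest level upwards. The sets which contain only points of $B$ are always good.

*Step 1.* Active columns are good for $(s'_p,\mu_*)$ by Lemma 6. For the other columns, we choose the price of $V_{c,1}$ by Lemma 5(3), with $(s,t)=(s'_p,s''_p)$. By Lemma 5(1), each block $(p,u)$ is good for $(s'_p,\mu_*)$. By Lemma 5(2), it is good for $(s_p,\mu_p)$ for a suitable $\mu_p$, with the same optimal configurations.

*Step 2.* The type $U$ has not occurred so far. We choose its price by applying Lemma 5(3) to $Y_{p+1}$, with $(s,t)=(s_p,s_{p+1})$ and $\mu=\mu_p$. Then $Y_p$ is good for $(s_p,\mu_p)$.

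*Step 3.* Let $h$ decrease from $p-1$ to $1$. Lemma 5(2) provides $\mu_h$ such that $Y_{h+1}$ is good for $(s_h,\mu_h)$, with unchanged optimal configurations. The blocks $(h,u)$ are good for $(s_h,\mu_h)$ by Lemma 7. Hence so is $Y_h$.

*Step 4.* Lemma 5(2) provides $\mu_0$ such that each $Y(\zeta)$ is good for $(0,\mu_0)$. The type $\mathbb Q_p$ has not occurred so far. We choose its price by applying Lemma 5(3) to the points with a given residue in $\mathbb F_p$, with $(s,t)=(0,s_1)$. By translation, the same price works for all $p$ residues. Lemma 5(1) now gives Point 1.

After Lemma 6, the optimal configurations of an active column are only combined with those of other regions, and none of them is discarded. This gives Point 2.

It remains to bound the cost. There are $O(p)$ successive stages, and $p$ is fixed. In each use of Lemma 5 we have $t-s\ge\gamma$. By (5) and Corollary 1, the degrees, energies, prices and multipliers produced at one stage are bounded by a polynomial in $m$ and in those of the previous stages. So all of them are $m^{O(1)}$, and their denominators divide $\ell p^6$.

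There are $m^{O(1)}$ regions. In each of them, we only need initial segments of greedy sequences in subsets of a single field, and these subsets are unions of classes modulo the $(p+2)$-th power of a uniformiser. The residue fields have at most $q^3$ elements, so Corollary 1 gives these segments in polynomial time. We then try all possible numbers of points, or all pairs $(k,y)$ in the case of Lemma 7. ∎

## 5 Complexity and proofs of the main results

*Proof of Theorem 1.* By (2), $v_p(i(K))$ is the minimum of the expression in (1), taken over all primes above $p$ and all integers of the completions.

A prime of norm $q\ge2n$ can be discarded. Indeed, at least $q/2\ge n$ elements generate $\mathbb F_q$ over $\mathbb F_p$. Whatever the other points are, one of these generators $\zeta$ is not the residue of any of their conjugates. The point $\zeta+\pi$ then has index $0$ and has $r=0$ with all the other points.

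Take a minimal configuration for the remaining primes. By Proposition 1 with $j_0=0$, we may replace its first point by its representative in $S_1$. The configuration remains minimal, so we can treat the other points in turn. Finally $q_i^{k_i}\le4n^2q_i\le8n^3$. ∎

*Evaluating the formula.* We may assume $p<2n$, since otherwise (1) is an empty sum. Put $M=v(\operatorname{disc}f)+1$, so that $M>v_p(i(K))$. Replacing each of the numbers $\operatorname{ind}$ and $r$ by its minimum with $M$ does not change the value of (1).

A $p$-maximal order of $K$ can be computed in polynomial time [4]. As $p<2n$, linear algebra over $\mathbb F_p$ and lifting of idempotents then give the rings of integers of the completions modulo $p^{3M}$ in polynomial time. Hence the sets $S_i$ and all the truncated values of $\operatorname{ind}$ and $r$ are computable in polynomial time.

*Proof of Theorem 2.* For $S=\mathcal O_L$ we have $\varepsilon_k=v(d_L)+2\alpha_k(L)$. So Point 1 follows from Lemma 2 and (2).

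For Point 2, all points have the same degree, so $r$ itself satisfies the inequality of Lemma 1. For $1\le s\le M$, the condition $r\ge s$ is thus an equivalence relation on the disjoint union of the $S_i$. The classes for the various $s$ form a forest. If $k_C$ of the chosen points lie in the class $C$, then
$$\sum_{i<j}\min(r(\theta_i,\theta_j),M)=\sum_{s=1}^M\ \sum_{C\text{ class at level }s}\binom{k_C}2.$$

We build a network with a unit supply at each prime $\mathfrak p_i$. This prime is joined to each $\theta\in S_i$ by an arc of cost $\min(\operatorname{ind}(\theta),M)$. Each $\theta$ is joined at no cost to its class at level $M$. Each class is joined to its parent, or to the sink if $s=1$, by $g$ parallel arcs of capacity one and costs $0,1,\dots,g-1$.

The least cost of an integral flow is the minimum (1). The network has polynomial size, so this cost can be found in polynomial time [1]. For a Galois field, we apply this to every $p<2n$. ∎

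*Proof of Theorem 3.* A choice of the $\theta_i$ in (1) is a certificate, so the problem lies in NP.

Given an instance of DISTINCT 3-PARTITION, compute $X_0$ by Proposition 2. It contains at least $q-1\ge m$ points of $B$. Delete $m$ of them, and add one point of each type $A_{\rho_i}$, each time minimising the energy. By Proposition 1, this gives in polynomial time a configuration $X_1$ whose energy $D$ is $m^{O(1)}$.

Let $f_1$ be the product of the characteristic polynomials of the points of $X_1$. By Chinese remaindering, compute a monic $f\in\mathbb Z[x]$ of the same degree, congruent to $f_1$ modulo $p^{2D+1}$ and Eisenstein at a fixed prime other than $p$. It has polynomial size and defines a number field $K$.

For each point $\theta\in\mathcal O_L$ of $X_1$, we have $v(f(\theta))>2D$ and $v(f'(\theta))\le D$. By Hensel's lemma, $f$ has a root $\theta'\in L$ with $v(\theta'-\theta)>D$. Differences of distinct roots of $f_1$ have valuation at most $D$. So the conjugates of the elements $\theta'$ are pairwise distinct and exhaust the roots of $f$. Therefore $K\otimes\mathbb Q_p$ is the product of the fields of the points of $X_1$. Their degrees lie in $\{1,\ell,\ell p^2,\ell p^3,3\ell p^3\}$, and their ramification indices divide $p^3$.

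Let $X$ be any configuration with as many points of each type as $X_1$. Since $n_B=3n_A$ and $\sum a_i=mT$, we have
$$N(X)=N(X_0),\qquad w(X)=w(X_0),\qquad\nu(X)-\nu(X_0)=(1,\dots,1).$$
Putting $E^*=E(X_0)+3m\lambda_A-m\lambda_B$, we get
$$F_{0,\mu_0}(X)-F_{0,\mu_0}(X_0)=E(X)-E^*.$$
So $E(X)\ge E^*$, with equality if and only if $X$ is $(0,\mu_0)$-optimal in $\Omega$.

If equality holds for some $X$, then $(1,\dots,1)\in\mathcal M$ by Proposition 2(1), and the instance is positive. Conversely, let $I_1,\dots,I_m$ be a solution. Apply Proposition 2(2) to the columns $(p,1,c_{I_j})$ of one set $Y(\zeta)$. This gives an optimal $X$ with the required number of points of each type.

By (2), the instance is therefore positive if and only if
$$v_p(i(K))\le\Big\lfloor\tfrac12\big(E^*-v(d_K)\big)\Big\rfloor.$$
The right side is computable in polynomial time, since $v(d_K)$ is the sum of the numbers $v(d_L)$ over the points of $X_1$. ∎

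## 6 An example with wild ramification

We apply Theorem 2 to two Galois fields with the same splitting type at $2$. Let $K_5$ be the quintic subfield of the $151$-st cyclotomic field. Since $2$ has order $15$ modulo $151$, it splits completely in $K_5$. For $d\in\{-1,2\}$, the field $K=K_5(\sqrt d)$ is cyclic of degree $10$, and
$$2\mathcal O_K=(\mathfrak p_1\cdots\mathfrak p_5)^2,\qquad K\otimes\mathbb Q_2\simeq L^5,\qquad L=\mathbb Q_2(\sqrt d).$$

*Reduction to the maximal ideal.* The two residue classes of $\mathcal O_L$ are exchanged by $\theta\mapsto\theta+1$, and $r=0$ between them. So $(\alpha_k)=(\beta_0,\beta_0,\beta_1,\beta_1,\beta_2,\dots)$, where $(\beta_k)$ is the analogous sequence for the maximal ideal.

*Indices and resultants.* An element of the maximal ideal is either a uniformiser, of index $0$, or of the form $2\theta$, of index $1+\operatorname{ind}(\theta)$. We have $r=2$ between elements of different kinds, and $r\ge4$ between two elements of the second kind.

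For two uniformisers, both $\theta-\theta'$ and $\theta-\bar\theta'$ lie in $2\mathcal O_L$, so $r\ge4$. For $d=2$, this bound is attained by $\sqrt2$ and $2+\sqrt2$. For $d=-1$, these two elements of $2\mathcal O_L$ differ by twice a unit, so one of them has larger valuation and $r\ge5$. This bound is attained by $1+\sqrt{-1}$ and $3+\sqrt{-1}$.

*The greedy sequence.* We start with $\pi=\sqrt2$ or $\pi=1+\sqrt{-1}$, followed by $2\pi$. This gives $\beta_0=0$ and $\beta_1=3$. At the next step, an element of the second kind costs at least $1+2+4=7$. The best uniformiser costs $4+2=6$ if $d=2$, and $5+2=7$ if $d=-1$. Hence
$$v_2\big(i(K_5(\sqrt2))\big)=0+0+3+3+6=12,\qquad v_2\big(i(K_5(\sqrt{-1}))\big)=0+0+3+3+7=13.$$
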